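# Palindromic k-Factorization in Sublinear Time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Rubinchik and Shur decide in $O(n)$ time whether a string of length $n$ is a concatenation of $k$ nonempty palindromes. A string over an alphabet of size $\sigma$, however, occupies only $O(n/\log_\sigma n)$ machine words. We solve the problem for such packed strings in deterministic time $O(n/\log_\sigma n+n/\log\log n)$, for all $k$ at once. This is $o(n)$ whenever the input has $o(n)$ words, and it is optimal for $\sigma\ge n^{1/\log\log n}$. The algorithm also finds the palindromic lengths of all prefixes.

## 1 Introduction

A *palindromic $k$-factorization* of a string represents it as a concatenation of $k$ nonempty palindromes. The least such $k$ is the *palindromic length*. Galil and Seiferas [7] decided the existence of a $k$-factorization in linear time for $k\le4$, and Kosolobov, Rubinchik, and Shur [11] did it in $O(kn)$ time for any $k$. Palindromic length was computed first in $O(n\log n)$ time [6, 8, 12] and then in $O(n)$ time [4]. Finally, Rubinchik and Shur [13] decided $k$-factorization online in $O(n)$ time independent of $k$. Bathie, Ellert, and Starikovskaya [3] later reduced the space for small $k$, at a cost in time.

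Linear time is optimal over a general alphabet, but it need not be optimal for packed strings. For example, a longest palindromic substring can be found in $O(n/\log_\sigma n)$ time [5]. To our knowledge, no $o(n)$ bound was known for palindromic length or for $k$-factorization with arbitrary $k$. The difficulty is that [4, 13] already use word-level parallelism to get from $n\log n$ down to $n$. We prove the following.

**Theorem 1.** *There is a deterministic algorithm which, given a packed string $s$ of length $n$ over $\{0,\dots,\sigma-1\}$, $2\le\sigma\le n^{O(1)}$, runs in time*
$$O\Big(\frac n{\log_\sigma n}+\frac n{\log\log n}\Big)$$
*and then decides, for any $k$ in $O(1)$ time, whether $s$ has a palindromic $k$-factorization. If no substring of $s$ has exponent at least $\log^{1/20}n$, the second term can be replaced by $n/\log^{1/20}n$.*

Reading the input forces $\Omega(n/\log_\sigma n)$ time even for $k=1$, so the bound is optimal for $\sigma\ge n^{1/\log\log n}$. For smaller alphabets we do not reach $O(n/\log_\sigma n)$, and this remains open. Our algorithm is offline, since receiving letters one at a time already costs $\Omega(n)$.

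Section 2 describes the word-parallel tools. Section 3, the main one, computes the palindromic lengths of all prefixes. Section 4 reduces $k$-factorization to two such computations. Statements marked (∗) are proved in the Appendix.

**Preliminaries.** We use the word RAM with $\Theta(\log n)$-bit words and assume that $n$ is large. The *exponent* of a string is its length divided by its minimal period.

Consider the graph with vertices $0,\dots,n$. An interval $[u..v]$ has length $v-u$ and spells $s[u{+}1..v]$. Its ends are joined by an *edge* if it spells a nonempty palindrome. An *arc* $u\to v$ is a directed edge with *tail* $u$ and *head* $v$; it is *forward* if $u<v$. A path is *monotone* if its arcs are all forward or all backward. The *reflection* $x\mapsto2c-x$ of a palindromic interval with center $c$ maps edges to edges, and every $x\ne c$ in this interval is adjacent to its image.

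Let $f(v)$ be the palindromic length of $s[1..v]$. A function $\varphi$ on an interval is *Lipschitz* if it changes by at most 1 along every edge inside this interval. An arc is *$\varphi$-tight* if $\varphi$ grows by 1 along it, and a path is $\varphi$-tight if all its arcs are. *Tight* means $f$-tight. Every $v>0$ is the head of a tight forward arc. Part (2) of the next lemma is due to Saarela [14].

**Lemma 2.** *(1) Let $u<u'<v$, with $u$ and $u'$ adjacent to $v$. Then $w=u+v-u'<v$ is adjacent to $u$, and is adjacent or equal to $u'$. (2) The function $f$ is Lipschitz.*

*Proof.* For (1), reflect $[u..v]$. For (2), use induction on the larger end $v$ of an edge $uv$. Clearly $f(v)\le f(u)+1$. Take a tight forward arc $u'\to v$. By (1), at most two edges to the left of $v$ join $u$ to $u'$. So $f(u)\le f(u')+2=f(v)+1$. ∎

**Lemma 3.** *Let $u\to v$ be a $\varphi$-tight arc given by a reflection $R$, and let $\pi$ be a $\varphi$-tight path in the interval of $R$. Assume that $\varphi$ is Lipschitz on an interval containing $\pi$ and $R\pi$. If $\pi$ ends at $u$, then $R\pi$ and all arcs $w\to Rw$, $w\in\pi$, are $\varphi$-tight. If $\pi$ starts at $v$, then $R\pi$ and all arcs $Rw\to w$ are $\varphi$-tight.*

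*Proof.* Apply $R$ at another moment of the combined path. The result has the same ends and no more arcs, so it is $\varphi$-tight too. ∎

We fix the parameters
$$G=\lfloor\log^{1/9}n\rfloor,\quad a=\lceil\sqrt G\rceil,\quad Q=2^G,\quad t=G^3,\quad N=na(\log\log n)^2/G .$$
Thus $Q$ exceeds every fixed power of $\log n$, and $N=O(n/\log^{1/20}n)$. The vertices are split into *blocks* of size $m=\Theta(\log^4n)$, where $m$ is a power of two.

## 2 Word-Parallel Sweeps

**Families of palindromes.** We group edges into *families*, a static version of the series used in [6, 8, 4]. A family has a length $\ell$ and a parameter $p$, and is of one of two kinds.

- A *plain* family is a maximal palindrome of length $\ell$ and exponent less than $a$. It has one reflection. We put $p=\ell$.
- A *run* is a maximal periodic interval with minimal period $p$ and length $\ell\ge ap$ that contains a palindrome of length at least $2p$. Its *axes* are the centers of symmetry of its infinite periodic extension; they are $p/2$ apart. Each axis in the run gives the reflection of the largest subinterval centered there. So two vertices of the run are joined in this family iff their sum has a certain fixed residue modulo $p$.

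Every edge belongs to a family, and we always consider an arc together with a family containing it. The *marks* of a family are the centers and ends of the intervals of its reflections. There are $O(\ell/p)$ of them. A family or an arc is *big* if $p\ge Q^3$, and *small* otherwise.

**Lemma 4 (∗).**
1. *If two maximal palindromes of length at least $y$ have centers at distance $0<\delta\le y/2$, then one of them has period $2\delta$.*
2. *An interval of length $O(y)$ meets $O(a)$ plain families with $y\le\ell<2y$. A vertex lies in at most two runs with $y\le p<2y$.*
3. *If a vertex lies in the middle halves of two runs with periods $p\le p'$, then $p'>ap/4$. Hence the runs have total length $O(n\log n/\log a)$.*

**Lemma 5 (∗).** *In $O(n/\log_\sigma n+N)$ time one can list all families with $\ell>t$ and compute a packed array of the lengths of all maximal palindromes, capped at $2t$.*

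**Packed arrays.** Each entry of our arrays is either $\infty$ or within $O(1)$ of the value of $f$ at the same vertex. So a piece of $\varepsilon\log n$ entries is encoded by one number and $O(\varepsilon\log n)$ bits. As in [11, 4, 13], tables built in $n^{1-\Omega(1)}$ time let us extract, concatenate, reverse, increment, compare, and mask pieces in $O(1)$ time. The same holds for minima and maxima.

To *relax* $u\to v$ in an array $h$ is to set $h(v)\gets\min\{h(v),h(u)+1\}$. This preserves the inequality $h\ge f$. A *sweep* visits the blocks of an interval in one direction and relaxes arcs of that direction inside the interval.

**Lemma 6.** *A sweep can perform the following operations for its current block $X$.*

*(a) Relax all arcs of one big family that enter $X$ from earlier blocks, in $O(m/\log n)$ time.*

*(b) For several big plain families, relax the arcs that enter $X$ from vertices stored in given lists of earlier blocks. Also, once $X$ is finished, store a masked subset of it in a list. This takes $O(m/\log n)$ time, plus $O(1)$ per family and $O((\log\log n)^2/\log n)$ per list item.*

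*(c) Relax all small arcs with heads in $X$, in the order of their heads, in $O(aGm/t)$ time. Other arcs of length at most $t$ may be relaxed too.*

*Proof.* (a) A plain family contributes a reversed fragment of $h$. For a run we maintain $\mathsf{pre}(v)=\min\{h(v),\mathsf{pre}(v-p)\}$, equal to $\infty$ outside the swept part of the run (for a forward sweep). The tails before $X$ of the arcs into $x$ form one residue class. So the run contributes at most two reversed fragments of the last $p$ entries of $\mathsf{pre}$. Vertices of one class are at distance at most 2 in the graph, so $\mathsf{pre}$ can be packed.

(b) An item holds an offset in its block and a value relative to a base stored with the block. It takes $O(\log\log n)$ bits. A family reads the lists of $O(1)$ blocks, and reflects and filters their items by table lookups. We sort all resulting items by packed merge sort (cf. [1]) in $O(\log\log n)$ passes. Then we keep the least value for each offset and merge the result into $h$.

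(c) Process $X$ in pieces of $t$ vertices. By Lemma 4(2), a piece meets $O(aG)$ small families with $\ell>t$. Their arcs from earlier pieces are treated as in (a), with a table repeating or updating $\mathsf{pre}$ when $p<t$. The remaining arcs have length at most $t$. One lookup on $O(t\log\log n)$ bits of $h$ and of the array from Lemma 5 relaxes all of them. ∎

Using (a) for all big families would compute $f$, but too slowly. We can afford it for runs, because $\log a=\Theta(\log\log n)$.

## 3 Sublinear-Time Algorithm

**Resources for speed-up.** We divide the families into $O(G)$ levels by size. A typical vertex will send its value along plain families of only $O(1)$ levels. This misses the paths in which an arc is followed by a much longer one. By Lemma 3, such a long arc can be moved back to one of a few special vertices, after which the short arcs are repeated in mirror image. These repetitions are found by separate searches, pruned so that they list $O(n)$ vertices in total.

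**Levels and spots.** Put
$$H=\lceil\log n/G^2\rceil,\qquad z_j=Q^{jH},\qquad q=G^2,\qquad D=9G^3 .$$
Note that $H\ge G^7$ is much larger than $D$. A family has *level* $j$ if $z_j\le p<z_{j+1}$, so $0\le j\le G$.

For $i\ge1$, *zone* $i$ is the set of lengths $[z_i,z_iQ^{12D}]$. Suppose that the *range* $[p,\ell]$ of a family meets zone $i$. The family is an *$i$-zone family* if $\ell\le Qp$, and a *long run* otherwise. *Band* $j$ consists of the families of levels $j-1,\dots,j+2$ other than long runs. They are shorter than $Qz_{j+3}$. Arcs inherit these terms.

For each level $j$, split the vertices into aligned *windows* of size $S_j=z_{j+3}Q^3$ and aligned *cells* of size $z_{j+2}$. A *spot* is any of the following intervals:

1. radius $2p/Q$ around a mark of a big family;
2. radius $2p/Q$ around a vertex of $\rho\cap C$ congruent modulo $p$ to an end of $\rho\cap C$, where $\rho$ is a big long run and $C$ is a cell of its level;
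3. radius $3y$ around a multiple of $yQ^2$, where $y\ge Q^2$ is a power of $Q$ and $yQ^2\le n$.

All radii exceed $m$. By Lemma 4(2), the spots have total length $O(na\log n/Q)$. So we may spend polylogarithmic time on each of their vertices.

Let $\theta_0=\theta_1=0$ and $\theta_j=z_{j-1}/Q$ for $j\ge2$. At level $j$, a vertex is *$\mu$-hot* if it is within $\mu\theta_j$ of a spot of radius at least $\theta_j$. We only use $\mu\le8G+1$, so hot vertices are rare as well.

**Certificates.** Let $J$ be a window of level $j$, and let $J^+$ be its union with both neighboring windows. The center $c$ of a plain family *serves* $J$ if $J^+$ lies in the right half of the family. Then
$$\varphi_c(x)=f(2c-x)+1$$
is Lipschitz on $J^+$, and $f\le\varphi_c\le f+2$. The Lipschitz property gives the following.

(†) *If $\varphi_c=f$ at the start of a tight path in $J^+$, or at the end of a $\varphi_c$-tight one, then $\varphi_c=f$ on the whole path.*

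A vertex $x$ of a long run of level $j$ is a *peak* of $\varphi$ if it maximizes $\varphi$ among the vertices of this run that are congruent to $x$ modulo $p$ and lie in the same level-$j$ cell.

A vertex $x$ is *$\mu$-certified* in $J$ if, for some $c$ serving $J$, we have $\varphi_c(x)=f(x)$ and $x$ ends a *certificate*. This is a $\varphi_c$-tight path inside $J$, formed by a *stem* and then a possibly empty monotone path of band-$j$ arcs. The stem is one of the following:

- **(C1)** at most $D$ arcs of $j$- or $(j{+}1)$-zone families, starting at a $\mu$-hot vertex;
- **(C2)** exactly $D-\mu q$ such arcs, starting anywhere;
- **(C3)** a single peak of $\varphi_c$ in a long run of level $j$.

A $\mu$-certified vertex is $(\mu{+}1)$-certified. Any suffix of a certificate that starts at a 0-hot vertex is a certificate of type C1.

**Lemma 7.** *Let $u$ be a peak of a Lipschitz function $\varphi$ in a big long run $\rho$. Let a $\varphi$-tight path from $u$ to $u'$ stay within $p/Q$ of $u$. Then $u'$ is a peak or lies in a spot of radius $2p/Q$.*

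*Proof.* Let $C$ be the cell of $u$. We may assume that $u$ is farther than $p/Q$ from the centers of the spots of type 2 for $\rho,C$. Then the path lies in $\rho\cap C$, and so does its translate by $ip$ whenever $u'+ip\in\rho\cap C$. If the path has $k$ arcs, then $\varphi(u'+ip)\le\varphi(u+ip)+k\le\varphi(u)+k=\varphi(u')$. ∎

**Lemma 8.** *Let $x$ be $\mu$-certified in a window $J$ of level $j\ge2$. If a tight path from $x$ to $x'\in J$ stays within $\theta_j$ of $x$, then $x'$ is $(\mu{+}1)$-certified in $J$.*

*Proof.* By (†), the given path is $\varphi_c$-tight and $\varphi_c(x')=f(x')$. If the certificate of $x$ has a 0-hot vertex, replace it by its suffix from the last such vertex.

Now each head in the certificate is farther than $\theta_j$ from the marks of its arc's family, and farther than $2Qz_{j+3}$ from the ends of $J$. Using Lemma 3, reflect the given path back through these arcs, from the last to the first. This shifts each vertex of the certificate by at most $\theta_j$. The shifted path is $\varphi_c$-tight, lies in $J$, and ends at $x'$. Its arcs keep their families and directions.

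A stem C1 now starts at a $(\mu{+}1)$-hot vertex. From a stem C2 we drop the first $q$ arcs. For C3 we use Lemma 7. ∎

**Algorithm SPL.** The algorithm is one forward sweep, starting with $f(0)=0$. Every finished block keeps one list for each level. A block $X$ is processed as follows.

**M1.** Run Search (described below) for every served window starting at $X$, in decreasing order of levels.

**M2.** If $X$ meets a spot, compute its values one by one from all forward arcs. Put each vertex into the lists of all levels.

**M3.** Otherwise:

- a. Initialize $X$ by the minimum of the results of the searches covering it ($\infty$ if there are none).
- b. Apply Lemma 6(a) to the big runs and zone families meeting $X$.
- c. For each $i$, apply Lemma 6(b) to the other big families of level $i$, using the lists of level $i$.
- d. Apply Lemma 6(c).
- e. *Label* each vertex by the largest level of a relaxed arc attaining its value (0 if there is none). For this, keep the minima for different levels in separate arrays.
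- f. Put each vertex into the lists of the levels that differ from its label by at most 5.

A forward arc is *seen* if M2 or M3 relaxes it. A big arc with both ends in one block has its head in a spot. Thus an unseen arc is big and plain, is not a zone arc, has its head outside the spots, and has its tail outside the list of its level.

For each $v>0$, fix a tight forward arc into $v$ with the largest $p$, and call it *canonical*.

**Lemma 9.** *Suppose that all values before $x$ are computed correctly and the canonical arc of $x$ is unseen. Then $x$ is 0-certified in some window.*

*Proof.* Let $\Pi$ be the path of canonical arcs from $0$ to $x$. Call an arc *special* if it is big and its head is within $p/Q$ of a mark of its family.

**Claim 1.** *If $e'$ follows a big nonspecial arc $e$ in $\Pi$, then $\ell(e')\ge p(e)/Q$.*

Otherwise the head of $e'$ lies in the interval of the reflection of $e$. By Lemma 3, this reflection gives a tight forward arc into that head. Since $p(e)>\ell(e')\ge p(e')$, the arc $e'$ is not canonical. The claim is proved.

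An *event* is an arc of $\Pi$ that is special, or belongs to a long run, or is the last of $D$ consecutive $i$-zone arcs for some $i$. All events are seen. Let $\Pi'$ be the part of $\Pi$ after the last event, or all of $\Pi$ if there is none.

**Claim 2.** *For each $i\ge1$, zone $i$ contains an interval $[y_i,y_iQ^5]$, with $y_i$ a power of $Q$, that meets the range of no arc of $\Pi'$.*

An arc of $\Pi'$ has its range below zone $i$, or above it, or is an $i$-zone arc. The $i$-zone arcs form stretches of fewer than $D$ arcs. By Claim 1, $p$ drops by a factor of at most $Q^2$ at each $i$-zone arc. So after the first arc above the zone, all arcs have $p>z_iQ^{10D}$. Likewise, a stretch followed by an arc below the zone has $\ell<z_iQ^{2D}$ throughout.

Only one stretch can remain: the one just before the first arc above the zone or, if there is no such arc, the one ending $\Pi'$. Each of its ranges meets at most one of the $D$ intervals $[y,yQ^5]$ with $y=z_iQ^{2D+1+7k}$, $0\le k<D$. One of these intervals is therefore free. The claim is proved.

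An arc of $\Pi'$ has *class* $i$ if its range lies between $y_iQ^5$ and $y_{i+1}$ (below $y_1$ for $i=0$). Its level is then $i$ or $i+1$. By Claim 1, classes never decrease along $\Pi'$. So $\Pi'=T_0T_1\cdots$, where $T_i$ consists of the arcs of class $i$. We now choose a level $j$, a number $Y$, and a subpath $\pi$.

*Case A: some $T_j$ covers a distance of at least $y_{j+1}Q^2$.* Let $Y=y_{j+1}$, and let $\pi$ be the shortest suffix of $T_j$ covering this distance. Its arcs are shorter than $Y$. So $\pi$, as well as any of its images under reflections, has a head in a spot of radius $3Y$.

*Case B: no such $T_j$ exists.* Suppose first that there is no event. The first arc of a class $i\ge1$ would start within $2y_iQ^2<p/Q$ of vertex 0, and thus of the left end of its reflection's interval. It would be special. So all arcs of $\Pi$, and all labels on it, have level at most 1. Then all these arcs are seen, a contradiction.

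So let $e$ be the last event, $j$ its level, and $u$ its head. Let $u'$ be the end of $T_0\cdots T_{j-2}$, with $u'=u$ if this path is empty. If $u'\ne u$, then $j\ge2$ and
$$u'-u\le2y_{j-1}Q^2<p(e)/Q .$$
In this situation $e$ is special by Claim 1, so the path from $u$ to $u'$ lies in a spot of type 1. Put $Y=y_{j+2}$ and $\pi=T_0\cdots T_{j+1}$. If $e$ is neither special nor in a long run, prepend to $\pi$ the $D$ zone arcs ending with $e$.

*The last arc of $\Pi$ has a high level.* In both cases, $\Pi$ has a vertex whose canonical arc is seen, which is processed by M2 or has label $j$, and after which all classes are at least $j-1$. This is the head found in Case A, or $u'$ in Case B.

The head of a seen canonical arc is processed by M2 or is labeled by the level of this arc. If the last arc of $\Pi$ had level at most $j+3$, all arcs after our vertex would have levels in $[j{-}1..j{+}4]$. They would be seen one after another, a contradiction. So the last arc has level at least $j+4$ and comes after $\pi$. It is plain and nonspecial. Since $z_{j+4}/Q>2S_j$, its center $c$ serves the level-$j$ window $J\ni x$, and $\varphi_c(x)=f(x)$.

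*Moving $\pi$ to $x$.* Every arc after $\pi$ is nonspecial and has $p>YQ^5$. So its reflection is defined within distance $r=YQ^4$ of its tail. The path $\pi$ stays within $3YQ^2$ of its end. Applying Lemma 3 to these arcs in turn, we map $\pi$ to a $\varphi_c$-tight path ending at $x$. The families used by $\pi$ and $e$, except a long run, are shorter than $Y$. Hence they are mapped to families with the same $p$ and $\ell$.

Suppose that $e$ is in a long run. All vertices of the run congruent to $u$ are adjacent or equal to the tail of $e$, so $u$ maximizes $f$ among them. Each reflection raises the value at the current image of $u$ by exactly 1, and other values by at most 1. Thus maximality persists within the reflected neighborhood of radius $r$. The image run has the same period, and it has either the same length or length at least $r/2$. So it is a long run of level $j$, and the final image of $u$ is a peak of $\varphi_c$.

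We can now name the stem.

- In Case A, it is the 0-hot head in the image of $\pi$.
- If $e$ is in a long run, it is the image of $u'$, which is a peak or is 0-hot (use Lemma 7 if $u'\ne u$).
- If $e$ is any other special arc, it is the image of $u'$, which is 0-hot.
- Otherwise it is the image of the $D$ zone arcs.

The rest of the image of $\pi$ is a monotone path in band $j$. If the resulting path is not inside $J$, take its suffix after the last vertex outside $J$. This suffix starts within $Qz_{j+3}$ of an end of $J$, hence at a 0-hot vertex. ∎

**Searching a window.** Let $J$ be a served window of level $j$. Fix $g=\varphi_c$ for one serving center $c$. When the main sweep reaches $J$, the values defining all functions $\varphi_c$ on $J$ are already known.

**Lemma 10.** *Given $\mu\le8G$, one can compute an array $b$ on $J$ with $f\le b\le g$ such that:*

1. *if $v$ is $\mu$-certified by a stem alone, then $b(v)=f(v)$;*
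2. *if $b(v)=f(v)<g(v)$, then $v$ is $(\mu{+}1)$-certified by a stem alone.*

*The time is $O(|J|a(\log\log n)^2/G^2)$, plus polylogarithmic time per $\mu$-hot vertex. The main sweep spends an additional $O(N)$ time in total.*

*Proof.* There are $O(a\log n)$ serving centers. We let $b$ be the minimum of $g$ and three arrays, one for each type of stem.

A *step* replaces the value at each vertex by 1 plus the least value at its neighbors in $J$ along $j$- and $(j{+}1)$-zone arcs. Values above $g$ are then replaced by $\infty$. For a run we use the minima of its residue classes. This may add loops, which are harmless because a loop is never tight. Each vertex lies in $O(aDG)$ of these families. So $D$ steps take $O(|J|aD^2G/\log n)=O(|J|a/G^2)$ time.

*C1.* Start with $\min_c\varphi_c$ at the $\mu$-hot vertices and $\infty$ elsewhere. Take the minimum of the arrays obtained after $0,\dots,D$ steps.

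*C2.* The main sweep splits every finished block into $q$ lists according to $f\bmod q$. For each serving $c$, choose the residue that is least frequent in the blocks meeting $2c-J$. Relax the arcs with center $c$ from these $O(|J|/q)$ vertices by Lemma 6(b), starting with an array of $\infty$'s. For all $c$ together, this takes the stated time. Make $D$ steps and take the minimum of the arrays obtained after more than $D-(\mu+1)q$ steps. Every stem C2 is found, since one of its first $q$ vertices has the chosen residue.

*C3.* For each serving $c$, cell $C\subseteq J$, and long run $\rho$ of level $j$, find the maximum of $\varphi_c$ on each residue class of $\rho\cap C$. Minimize these $p$ numbers over $c$ and write them periodically on $\rho\cap C$.

The mirror image of $\rho\cap C$ lies in a long run of level $j$, because either all of $\rho$ is reflected, together with its neighboring letters, or a part of length at least $S_j$ is. The main sweep cuts long runs into segments of $\lceil\sqrt Q\rceil$ periods and stores the class maxima of each segment. So a triple $(c,\rho,C)$ costs $O(|\rho\cap C|/\sqrt Q+p\sqrt Q)$.

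A vertex lies in $O(DG)$ long runs of level $j$. Indeed, Lemma 4(2) counts those with $p$ in zone $j$ or $p\ge z_{j+1}/Q$. The others have length at least $z_{j+1}$ and overlap pairwise by less than $2z_{j+1}/Q$. Moreover, $p<\ell/Q$ for the runs inside $C$, and $p<|C|/Q$ for those containing an end of $C$. Hence all triples cost $|J|\log^{O(1)}n/\sqrt Q$. Writing costs $O(|J|DG/\log n)$, and all segment maxima cost $O(nDG^2/\log n)$.

Property 1 follows from the construction. For property 2, suppose that $f(v)=\varphi_c(w)+k$ comes from a walk of $k$ arcs starting at $w$. Since $f(v)\le\varphi_c(v)\le\varphi_c(w)+k$, the walk is $\varphi_c$-tight and $\varphi_c(v)=f(v)$. It is a stem C1 or ends with a stem C2 for $\mu+1$. If instead $f(v)$ equals a class maximum of $\varphi_c$, then $v$ is a peak and $\varphi_c(v)=f(v)$. ∎

The procedure Search$(J)$ is as follows. Its stopping rule is a form of region growing [2].

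**S1.** Let $d$ be the minimum of $g$ and the *inner results* of the searches of levels at least $j+5$ that cover $J$. Set $h^\to=h^\gets=g$.

**S2.** For $\mu=0,2,4,\dots$, perform a *round*:

- a. Compute $b$ by Lemma 10, and replace each of $h^\to,h^\gets$ by its minimum with $b$.
- b. Sweep $h^\to$ forward and $h^\gets$ backward over band $j$. Use Lemma 6(a) for big runs, (b) for big plain families, and (c) if $j\le1$. *List* a vertex iff its value is less than both $d$ and its value before this round.
- c. Stop if $\mu>0$ and this round made at most $|J|/G$ listings.

**S3.** The *result* is $\min\{h^\to,h^\gets\}$. The *inner result* is this minimum as it was before the last round.

A listed vertex has value $f$ or $f+1$, so one search lists it at most four times. Hence the last value of $\mu$, denoted by $\nu(J)$, is at most $8G$.

**Lemma 11.** *Algorithm SPL computes $f$ correctly.*

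*Proof.* Use induction on the vertex $x$. All computed values are at least $f$. By Lemma 9, it suffices to show that if $x$ is $\nu(J)$-certified in $J$, then some search has the result $f(x)$ at $x$. We prove this by downward induction on the level $j$ of $J$.

The head of a big band arc lying inside one block is 0-hot. So we may assume that the monotone part of the certificate has no such arcs. By (†) and Lemma 10, the end of the stem has its true value in the last round. A vertex with a value below $d$ was listed in the round in which it got this value. So true values propagate along the certificate until they reach $x$ or a vertex $w$ with $d(w)=f(w)$.

In the latter case, if $g(w)=f(w)$, then $g(x)=f(x)$ by (†). Otherwise $f(w)$ is the inner result at $w$ for a window $J'\supseteq J$ of level $j'\ge j+5$. Trace this value back in Search$(J')$. We obtain a tight monotone path of band-$j'$ arcs from a vertex $v$ to $w$. Here $v$ got its true value either from the function $g'$ of that search or from an array $b$ with $\mu\le\nu(J')-2$.

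If $g'(v)=f(v)$, then $g'(x)=f(x)$ by (†). Otherwise Lemma 10 and (†) show that $w$ is $(\nu(J')-1)$-certified in $J'$. The tight path from $w$ to $x$ lies in $J$, and $S_j\le\theta_{j'}$. By Lemma 8, $x$ is $\nu(J')$-certified in $J'$, and the inductive hypothesis applies. ∎

**Analysis of Algorithm SPL.**

**Proposition 12.** *The packed array $f$ is computed in $O(n/\log_\sigma n+N+n/\log a)$ time. The last term is absent if $s$ has no runs.*

*Proof.* We first count the listings in searches. If a vertex is listed before the last round, the inner result there is less than $d$ and equals $f$ or $f+1$. Among levels congruent modulo 5, such inner results strictly decrease as the level decreases. So this happens to a vertex on at most ten levels, which gives $O(n)$ listings. The last rounds add $O(n/G)$ listings per level. The total is $O(n)$.

Every round other than the first and the last makes more than $|J|/G$ listings. Hence
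$$\sum_{\text{all rounds}}|J|=O(Gn).\tag{1}$$

Step M3 lists each vertex at most 11 times. Each list item, in M3 or in S2b, is read $O(1)$ times by each of $O(aHG)=O(a\log n/G)$ plain families. By Lemma 6(b), all these items cost $O(N)$.

By (1), all applications of Lemma 10 and Lemma 6(c) cost $O(N)$. So do the labels, the arrays $d$, the overheads per block, and the zone families in M3. Step M2 and the hot vertices cost $n\log^{O(1)}n/Q$.

It remains to count the big runs. In M3 they cost $O(n/\log a)$ by Lemma 4(3). The band runs meeting a window $J$ lie in $J^+$, and their periods span $O(HG)$ powers of two. By Lemma 4(3), their total length is $O(|J|HG/\log a)$. So a round spends $O(|J|/(G\log a))$ time on them, and (1) finishes the proof. ∎

## 4 Deciding k-Factorization

The algorithm of [13] maintains the even and odd palindromic lengths of all prefixes. We show that ordinary palindromic lengths suffice if they are also known for suffixes. Let $f'(x)$ be the palindromic length of $s[x{+}1..n]$, and let $T=f+f'$. By symmetry, $f'$ is Lipschitz.

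**Lemma 13.** *Let $1\le k\le n$. The string $s$ has a palindromic $k$-factorization iff*

1. *$T(x)\le k$ and $T(x)\equiv k\pmod2$ for some $x$, or*
2. *$f(u)+1+f'(v)\le k$ for some $u<v$ with $s[u{+}1..v]=PP$, where $P$ is a palindrome.*

*The equivalence remains true if $P$ is required to be primitive.*

*Proof.* Either condition gives a factorization whose number of factors is at most $k$ and congruent to $k$ modulo 2. In the second case we use $PP$ as one factor or as two. Any factorization with at most $n-2$ factors can be refined to have two more [12, Sect. 4.1]. This proves sufficiency.

Now suppose that a $k$-factorization exists and condition 1 fails. Call $x$ *good* if $T(x)\le k$. Then $T(x)\le k-1$ and $T(x)\equiv k-1\pmod 2$. Call an edge *flat* if $f$ is equal at its ends. All vertices of the factorization are good. In particular, $f(n)\not\equiv k\pmod 2$, so one of its edges is flat.

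Choose a flat edge $uv$, $u<v$, with good ends and the least $v$. Parity gives $f'(u)=f'(v)$. Take a tight forward arc $u'\to v$. Then $u'\ne u$ and $T(u')\le T(v)$, so $u'$ is good. Apply Lemma 2(1) to $u$ and $u'$, taken in increasing order, to obtain $w<v$.

Suppose that $w\notin\{u,u'\}$. Then $w$ is adjacent to both. So $f(w)\in\{f(u'),f(u)\}$ and $f'(w)\le f'(v)+1$. Thus $T(w)\le T(v)+1\le k$, and one of $wu$, $wu'$ is a flat edge with good ends. This contradicts the choice of $v$.

Therefore $w=\max\{u,u'\}$, and $[\min\{u,u'\}..v]$ spells the square of a palindrome. Its primitive root $P$ is a palindrome. The vertex $u''=v-2|P|$ is adjacent or equal to $u'$, so $f(u'')\le f(v)$. Hence $f(u'')+1+f'(v)\le T(v)+1\le k$. ∎

**Lemma 14 (∗).** *Given $f$ and $f'$, in $O(n/\log_\sigma n+N)$ time one can minimize $f(u)+1+f'(v)$ over a set of occurrences of squares of palindromes that includes all occurrences with $P$ primitive.*

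We apply Proposition 12 to $s$ and to its reversal, find the least even and the least odd value of $T$ by table lookups, and apply Lemma 14. By Lemma 13, these three numbers answer the question for every $k$. We have $n/\log a=O(n/\log\log n)$. Also $a\ge\log^{1/20}n$, so a string with no substring of exponent at least $\log^{1/20}n$ has no runs. Theorem 1 is proved.

## References

1. S. Albers, T. Hagerup. Improved parallel integer sorting without concurrent writing. *Inf. Comput.*, 1997.
2. B. Awerbuch. Complexity of network synchronization. *J. ACM*, 1985.
3. G. Bathie, J. Ellert, T. Starikovskaya. Small space encoding and recognition of $k$-palindromic prefixes. *ISAAC*, 2025.
4. K. Borozdin, D. Kosolobov, M. Rubinchik, A. M. Shur. Palindromic length in linear time. *CPM*, 2017.
5. P. Charalampopoulos, S. P. Pissis, J. Radoszewski. Longest palindromic substring in sublinear time. *CPM*, 2022.
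6. G. Fici, T. Gagie, J. Kärkkäinen, D. Kempa. A subquadratic algorithm for minimum palindromic factorization. *J. Discrete Algorithms*, 2014.
7. Z. Galil, J. Seiferas. A linear-time on-line recognition algorithm for "Palstar". *J. ACM*, 1978.
8. T. I, S. Sugimoto, S. Inenaga, H. Bannai, M. Takeda. Computing palindromic factorizations and palindromic covers on-line. *CPM*, 2014.
9. D. Kempa, T. Kociumaka. String synchronizing sets: sublinear-time BWT construction and optimal LCE data structure. *STOC*, 2019.
10. T. Kociumaka, J. Radoszewski, W. Rytter, T. Waleń. Internal pattern matching queries in a text and applications. *SIAM J. Comput.*, 2024; arXiv:1311.6235.
11. D. Kosolobov, M. Rubinchik, A. M. Shur. $\mathrm{Pal}^k$ is linear recognizable online. *SOFSEM*, 2015.
12. M. Rubinchik, A. M. Shur. EERTREE: an efficient data structure for processing palindromes in strings. *European J. Combin.*, 2018.
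13. M. Rubinchik, A. M. Shur. Palindromic $k$-factorization in pure linear time. *MFCS*, 2020; arXiv:2002.03965.
14. A. Saarela. Palindromic length in free monoids and free groups. *WORDS*, 2017.

## Appendix

We use three known facts. The first follows from the Fine–Wilf theorem, and the second holds because the period breaks at the ends of a maximal periodic interval.

**Fact 1.** Distinct maximal periodic intervals with minimal periods $p,p'$ overlap by less than $p+p'$.

**Fact 2.** Let $c$ be a point of a maximal periodic interval and a center of symmetry of its infinite periodic extension. Unless $c$ is the middle of the interval, the maximal palindrome centered at $c$ stops at the nearer end of the interval.

**Fact 3** ([9, 10]). After deterministic preprocessing of a packed text in $O(n/\log_\sigma n)$ time, the following can be found in $O(1)$ time:

- the length of the longest common prefix of two fragments;
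- whether a fragment has exponent at least 2 and, if so, its minimal period and its maximal periodic extension;
- the lengths in $[d,2d)$ of the suffixes of one fragment that are prefixes of another, as an arithmetic progression.

We apply Fact 3 to $s$ followed by its reversal. This gives the maximal palindrome at any center, and the lengths in $[d,2d)$ of the palindromes ending at any vertex. If there are at least two such lengths, the difference of the progression is a period of these palindromes.

*Proof of Lemma 4.* (1) View letters as unit segments. The composition of the two reflections is the translation by $2\delta$. So the union of the two central parts of length $y$ has period $2\delta$, and both centers are centers of symmetry of its periodic extension. At most one of them is the middle of the maximal extension. Apply Fact 2 to the other.

(2) By (1), the centers of plain families of length at least $y$ are more than $y/(2a)$ apart. If three runs with $y\le p<2y$ contain one vertex, two of them extend by at least $ay/2$ to the same side of it. This contradicts Fact 1.

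(3) The runs overlap by at least $\min\{\ell,\ell'\}/2$, which is less than $2p'$ by Fact 1. Since $\ell'\ge ap'$, we get $4p'>\ell\ge ap$. So a vertex lies in the middle halves of $O(\log n/\log a)$ runs. ∎

*Proof of Lemma 5.* Let $d>t/4$ range over the powers of two. We report a family only for the $d$ with $\ell/4<d\le\ell/2$.

A run contains an interval $[id..(i+1)d]$, and $d\ge2p$. So we extend all such intervals by Fact 3 and report each run from the first interval it contains. A periodic interval with $\ell\ge ap$ is a run iff its prefix of length $4p$ ends with a palindrome of length in $[2p,4p)$. This palindrome also gives the axes.

The center of a plain family is the center of a palindrome of length in $[d,2d)$ ending at a multiple of $d/2$. For each such multiple we obtain the progression of these palindromes. If it has at most $a$ elements, we extend and test each of them. Otherwise its difference is less than $d/a$. By Fact 2, only the middle of the corresponding periodic interval then needs testing. The total time is $O(an/t)$.

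For the capped lengths we follow the idea of [5]. Let $\tau=\min\{t,\lfloor\frac1{16}\log_\sigma n\rfloor\}$. If $\tau=0$, query every center. Otherwise consider the centers in an interval of length $\tau$. One lookup on the $6\tau$ surrounding letters gives all lengths below $4\tau$. If one center remains, query it. If several remain, the proof of Lemma 4(1) and Fact 1 show that they are centers of symmetry of one maximal periodic interval. Find its ends, obtain the capped lengths from Fact 2 by one lookup, and query the middle separately. This takes $O(n/\tau)$ time in total. ∎

*Proof of Lemma 14.* All squares with $|P|\le t$ are handled by $O(n/t)$ lookups on $f$, $f'$, and the array of Lemma 5.

Let $d>t/2$ be a power of two, and let $P$ be primitive with $d\le|P|<2d$. The maximal palindrome at the center $x$ of $PP$ has length at least $2d$ and no period less than $d$. Call any vertex with this property a *$d$-center*. By Lemma 4(1), $d$-centers are at least $d/2$ apart. Each is the center of a listed plain family or an axis of a listed run with $p\ge d$. So all pairs $(x,d)$ are found in $O(an/t)$ time.

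For each pair, take the progression of lengths $l\in[d,2d)$ of the palindromes ending at $x$. Keep the lengths not exceeding the radius of the maximal palindrome at $x$. Each of them gives a square of a palindrome. If the difference of the progression is $\delta$, we minimize $f(x-l)+1+f'(x+l)$ in $O(1+d/\max\{\delta,t\})$ time, using masks when $\delta<t$.

The pairs with $d\le\log^4n$ cost $O(n\log\log n/t)$. Those with at most one length or with $\delta\ge\log^3n$ cost $O(n/t)$.

For any other pair, the $d$ letters before $x$ lie in a maximal interval $\rho$ with period $\delta<\log^3n$. If $\rho$ extends at least $\delta$ beyond $x$, then $x$ is a center of symmetry of its periodic extension. By Fact 2 and the definition of a $d$-center, $x$ is then the middle of $\rho$. So $x$ is either the middle of $\rho$ or within $\log^3n$ of its right end. Hence $\rho$ accounts for at most two $d$-centers for each $d\le|\rho|$, at a total cost of $O(|\rho|/t)$. These intervals are longer than $\log^4n$ and overlap pairwise by less than $2\log^3n$. Their total length is therefore $O(n)$, and the lemma follows. ∎
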